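# The Tukey depth equation without doubling of variables or Perron's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molina-Fructuoso and Murray proved that the Hamilton–Jacobi equation associated with the Tukey depth has a unique viscosity solution, and that this solution lies below the depth. We give a short constructive proof. The solution is the decreasing limit of an explicit iteration over halfspaces, whose first term is the depth. We compare it with subsolutions and supersolutions directly from the definition, using two explicit families of $C^1$ functions. These two comparisons give existence and uniqueness together. We also shorten their proof that the solution equals the depth for planar convex bodies, and extend that result to log-concave densities of bounded support in every dimension.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^n$ be bounded, open and convex. Let $\mu$ be a probability measure with a bounded density $\rho$ that vanishes outside $\overline\Omega$. Write $\sigma$ for $(n-1)$-dimensional Hausdorff measure. For $p\ne0$ put
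$$
Z(x,p)=\mu\{z:\ p\cdot z\le p\cdot x\},\qquad f(x,p)=\int_{x+p^\perp}\rho\,d\sigma .
$$
The *Tukey depth* is $T(x)=\min_{|\nu|=1}Z(x,\nu)$. It vanishes outside $\Omega$. Molina-Fructuoso and Murray [MM] introduced the problem
$$
|Du|=f(x,Du)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
$$
We assume throughout that

> **(A)** $f$ is continuous and positive on $\Omega\times S^{n-1}$.

**Theorem 1.** *Problem (1) has exactly one viscosity solution $u\in C(\overline\Omega)$, and $0\le u\le T$. It is the uniform decreasing limit of $T,\ PT,\ P^2T,\dots$, where*
$$
Pg(x)=\inf_H\Big\{\sup_H g+r_H(x)\Big\}.
$$
*Here $H=\{z:\nu\cdot z\le a\}$ runs over all closed halfspaces, and*
$$
r_H(x)=\mu\{z:\ a<\nu\cdot z\le\nu\cdot x\}
$$
*is the mass of the slab between $H$ and $x$.*

The first sentence contains the main theorem of [MM] (Theorem 3.6) and their lower bound for the depth. They assume that $\rho$ is uniformly continuous with support $\overline S$, where $S$ is bounded and open, that $\Omega=\operatorname{co}S$, and that $f(x,\cdot)\ge\delta(x)>0$ for $x\in\Omega$. These hypotheses imply (A), by dominated convergence.

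Condition (A) also holds whenever $\rho$ is positive and continuous in $\Omega$, even if it jumps at the boundary. Indeed, a hyperplane through a point of $\Omega$ meets $\partial\Omega$ in a $\sigma$-null set. So Theorem 1 applies in the following case too.

**Theorem 2.** *If $\rho$ is log-concave with support $\overline\Omega$, then $u=T$.*

### 1.2 Previous proofs

The proof of existence and uniqueness in [MM] has three parts.

1. A comparison principle, proved with strict subsolutions and the Crandall–Lions doubling of variables [CL] (their Theorem 3.7 and Lemma 3.8).
2. Perron's method [I1], with semicontinuous envelopes, stability of subsolutions under suprema, and a gluing construction (their Lemmas 3.10 and 3.11).
3. A computation of the semidifferentials of $T$ from the theory of marginal functions, which supplies the upper barrier (their results 4.1–4.4).

I know of no other proof. One can rewrite (1) so that it falls under the general theory of eikonal equations [I1, I2], but that theory again rests on Perron's method and doubling. The usual shortcuts, a shortest-path formula and mollification of subsolutions, need convexity in the gradient, which (1) lacks in general. Calder and Lee [CaL] later constructed monotone schemes for (1), in a framework that takes comparison as an input.

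Theorem 2 was proved for uniform densities in the plane in [MM, Theorem 4.7]. The log-concave case is conjectured in [MM, Remark 4.12].

### 1.3 What is new

The formula $u=\lim P^kT$ and the proof built on it are new, to my knowledge. The proof needs no doubling of variables, no Perron family, no stability theorem and no semidifferential calculus.

- The formula gives continuity, the boundary condition, the bound $u\le T$ and convexity of the superlevel sets at once.
- The functions $r_H$ are classical solutions off $H$. Testing against them shows that subsolutions lie below $u$.
- Smoothing each convex superlevel set separately approximates $u$ by classical subsolutions, although the Hamiltonian is not convex. Testing against these shows that supersolutions lie above $u$.

The whole proof is in Section 2. It uses only elementary analysis and the nearest-point projection onto a convex set. The comparison principle for arbitrary boundary data, which is a tool in [MM], is neither needed nor reproved.

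Section 3 is a separate supplement. It proves Theorem 2, and so settles the conjecture in the bounded-support setting of [MM].

Several ideas have classical antecedents. Envelopes of plane waves go back to Hopf [H]. Monotone iterations for Hamilton–Jacobi equations appear in Subbotin–Chentsov [SC]. Multiplying by a constant near $1$ to gain strictness is the device of [I2] and [MM]. Convexity of the superlevel sets of $u$ is stated and used for numerical purposes in [CaL].

### 1.4 Viscosity solutions

Put $G(x,p)=|p|/f(x,p)$ for $p\neq0$, and $G(x,0)=0$. By (A), $G$ is continuous on $\Omega\times\mathbb R^n$. Also $G(x,\lambda p)=\lambda G(x,p)$ for $\lambda\ge0$.

Let $V\subset\Omega$ be open. In the following, $x\in V$ and $\varphi$ is $C^1$ near $x$.

- An upper semicontinuous $w:\overline V\to\mathbb R$ is a *subsolution in $V$* if $G(x,D\varphi(x))\le1$ whenever $w-\varphi$ has a local maximum at $x$.
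- A lower semicontinuous $v:\overline V\to\mathbb R$ is a *supersolution in $V$* if $G(x,D\varphi(x))\ge1$ whenever $v-\varphi$ has a local minimum at $x$.

A *solution* is both. These notions agree with those of [MM], which use the semicontinuous envelopes of $|p|-f(x,p)$. For $p\ne0$ that function is continuous and has the sign of $G-1$. At $p=0$ both of its envelopes are negative, as is $G-1$.

## 2. Proof of Theorem 1

### 2.1 Construction

Let $L=\sup f<\infty$, and let $H=\{z:\nu\cdot z\le a\}$ with $|\nu|=1$. The function $r_H$ vanishes on $H$. Off $H$, Fubini's theorem gives $r_H(x)=\int_a^{\nu\cdot x}f(s\nu,\nu)\,ds$. So $r_H$ is a nondecreasing $L$-Lipschitz function of $\nu\cdot x$. On $\Omega\setminus H$ it is $C^1$ with gradient $f(x,\nu)\nu$, and hence
$$
G(x,Dr_H(x))=1\qquad(x\in\Omega\setminus H). \tag{2}
$$

Let $u_0=+\infty$ on $\Omega$ and $u_0=0$ elsewhere, and set $u_{k+1}=Pu_k$ on $\mathbb R^n$. Only halfspaces disjoint from $\Omega$ contribute to $Pu_0$, and for these $r_H=Z(\cdot,\nu)$. Thus $u_1=T\le u_0$. Since $P$ preserves order and nonnegativity, $u_k$ decreases to a function $u$ with $0\le u\le T$. In particular $u=0$ outside $\Omega$.

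Being $L$-Lipschitz and having convex superlevel sets are both preserved by infima. So $u_1,u_2,\dots$ and $u$ have both properties. By Dini's theorem on $\overline\Omega$, the convergence is uniform. Passing to the limit in $u_{k+1}\le\sup_Hu_k+r_H$ gives
$$
u\le\sup_H u+r_H\qquad\text{for every closed halfspace }H. \tag{3}
$$

### 2.2 Subsolutions lie below $u$

**Lemma 3.** *If $w$ is a subsolution in an open set $V\subset\Omega$ and $w\le u$ on $\partial V$, then $w\le u$ on $\overline V$.*

*Proof.* We show by induction that $w\le u_k$ on $\overline V$. This is clear for $k=0$. Suppose it holds for $k$. Fix $\lambda>1$ and a halfspace $H$ with $\sup_Hu_k<\infty$, and put
$$\psi=\sup_Hu_k+\lambda r_H.$$
Then $w\le u_k\le\psi$ on $\overline V\cap H$, and $w\le u\le u_{k+1}\le\psi$ on $\partial V$. A positive maximum of $w-\psi$ over $\overline V$ would therefore be attained in $V\setminus H$. This is impossible, because $G(x,D\psi)=\lambda>1$ there by (2).

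Hence $w\le\psi$. Letting $\lambda\downarrow1$ and taking the infimum over $H$ gives $w\le u_{k+1}$. ∎

### 2.3 Supersolutions lie above $u$

**Lemma 4.** *There are functions $\phi_\varepsilon\in C^1(\mathbb R^n)$, $0<\varepsilon<1$, such that $u\le\phi_\varepsilon\le u+L\varepsilon$ and, for every compact $C\subset\Omega$,*
$$
\limsup_{\varepsilon\to0}\ \sup_{y\in C}\,G(y,D\phi_\varepsilon(y))\le1 .
$$

*Proof.* For $0<t\le m:=\max u$, let $d_t=d_t(y)$ be the distance from $y$ to the compact convex set $K_t=\{u\ge t\}$. If $y\notin K_t$, write the nearest point of $K_t$ as $y+d_t\nu_t$. As for any closed convex set, $d_t$ is $C^1$ off $K_t$ with gradient $-\nu_t$, and
$$
K_t\subset\{z:\ \nu_t\cdot(z-y)\ge d_t\}. \tag{4}
$$

Choose a nonincreasing $C^1$ function $\eta$ that equals $1$ on $[0,\varepsilon-\varepsilon^2]$ and $0$ on $[\varepsilon,\infty)$, with $|\eta'|\le(1+\varepsilon)\varepsilon^{-2}$. We smooth the formula $u=\int_0^m\mathbf 1_{K_t}\,dt$ by setting
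$$
\phi_\varepsilon(y)=\int_0^m\eta(d_t(y))\,dt .
$$
The integrand is $1$ for $t\le u(y)$ and $0$ for $t\ge u(y)+L\varepsilon$. Hence $u\le\phi_\varepsilon\le u+L\varepsilon$. The integrand is also $C^1$ in $y$, with gradient bounded uniformly in $t$. So $\phi_\varepsilon$ is $C^1$, and
$$
p:=D\phi_\varepsilon(y)=\int_I|\eta'(d_t)|\,\nu_t\,dt,\qquad I=\{t:\ \varepsilon-\varepsilon^2<d_t<\varepsilon\}. \tag{5}
$$
Fix $y\in C$. We may assume $p\ne0$.

*The directions in (5) nearly agree.* Let $s\le t$ be in $I$, and let $x=y+d_t\nu_t$. Since $x\in K_t\subset K_s$, (4) gives
$$\nu_s\cdot\nu_t\ge d_s/d_t\ge1-\varepsilon.$$
By (5), $p\cdot\nu_s\ge(1-\varepsilon)|p|$ for every $s\in I$. Thus each $\nu_s$ is within $\sqrt{2\varepsilon}$ of $p/|p|$.

*The set $I$ is short.* Take $s,t,x$ as above. By (4) and continuity, $u\le s$ on $H=\{z:\nu_s\cdot(z-y)\le d_s\}$. Since $u(x)\ge t$, inequality (3) gives
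$$
t-s\le r_H(x)\le\int_{d_s}^{d_t}f(y+\tau\nu_s,\nu_s)\,d\tau\le\varepsilon^2(1+o(1))\,f(y,p).
$$
The last step uses $d_t-d_s\le\varepsilon^2$, $\tau\le\varepsilon$ and the preceding paragraph. The $o(1)$ is uniform in $y,s,t$, because $f$ is uniformly continuous and bounded away from zero near $C\times S^{n-1}$.

So $I$ has measure at most $\varepsilon^2(1+o(1))f(y,p)$. Now (5) and the bound on $\eta'$ give $|p|\le(1+o(1))f(y,p)$. ∎

**Lemma 5.** *If $v$ is a supersolution in an open set $V\subset\Omega$ and $v\ge u$ on $\partial V$, then $v\ge u$ on $\overline V$.*

*Proof.* Fix $0<\theta<1$ and $\gamma>0$. The set $C=\{y\in\overline V:\ v(y)\le\theta u(y)-\gamma\}$ is compact. It lies in $V$, because $v\ge u\ge\theta u$ on $\partial V$. By Lemma 4, we can choose $\varepsilon$ so that $L\varepsilon\le\gamma$ and $G(y,\theta D\phi_\varepsilon)<1$ on $C$.

Since $v$ is a supersolution, the minimum of $v-\theta\phi_\varepsilon$ over $\overline V$ is attained outside $C$. This minimum is therefore at least $-2\gamma$. Hence $v\ge\theta\phi_\varepsilon-2\gamma\ge\theta u-2\gamma$ on $\overline V$. Let $\gamma\to0$ and $\theta\to1$. ∎

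### 2.4 Conclusion

*Uniqueness.* By Lemmas 3 and 5 with $V=\Omega$, every solution of (1) equals $u$.

*Existence.* Let $u-\varphi$ have a local maximum at $x\in\Omega$, where $\varphi$ is $C^1$ and $\varphi(x)=u(x)$. Suppose $G(x,D\varphi(x))>1$. For small $\delta>0$, the function
$$v(y)=\varphi(y)+|y-x|^2-\delta^2$$
satisfies $G(y,Dv)>1$ in $B(x,\delta)$, so it is a supersolution there. We have $v=\varphi\ge u$ on $\partial B(x,\delta)$, but $v(x)<u(x)$. This contradicts Lemma 5.

In the same way, if $u-\varphi$ has a local minimum at $x$ and $G(x,D\varphi(x))<1$, then $\varphi(y)-|y-x|^2+\delta^2$ contradicts Lemma 3. So $u$ is a solution, and Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

Since $u\le T$, Lemma 3 shows that it suffices to prove that $T$ is a subsolution. Fix a point of $\Omega$ and translate it to the origin. Call a unit vector $\nu$ *optimal* if $Z(0,\nu)=T(0)$.

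We first recall Dupin's classical observation (see [NSW]) that optimal sections are centred:
$$
\int_{\nu^\perp}z\,\rho(z)\,d\sigma(z)=0\qquad\text{for optimal }\nu. \tag{6}
$$
Indeed, for $a\perp\nu$ and $h\to0$ of either sign, dominated convergence gives
$$
0\le Z(0,\nu-ha)-Z(0,\nu)=\int_{\nu^\perp}\int_0^{h\,a\cdot z}\rho(z+s\nu)\,ds\,d\sigma(z)=h\int_{\nu^\perp}(a\cdot z)\,\rho\,d\sigma+o(h).
$$

**Lemma 6.** *There is a norm $N$ on $\mathbb R^n$ such that $G(0,\cdot)\le N$, with equality at every optimal $\nu$.*

*Proof of Theorem 2 from Lemma 6.* Let $T-\varphi$ have a local maximum at $0$, and put $p=D\varphi(0)$. Choose $e$ with $e\cdot p=N(p)$ and $e\cdot q\le N(q)$ for all $q$. For $h>0$, let $\nu_h$ be a unit vector minimizing $Z(-he,\cdot)$. For small $h$,
$$
\varphi(0)-\varphi(-he)\le T(0)-T(-he)\le Z(0,\nu_h)-Z(-he,\nu_h).
$$
Along some sequence $h\downarrow0$ we have $\nu_h\to\nu$, and $\nu$ is optimal because $Z$ is continuous. Divide by $h$ and use the joint continuity of $D_xZ(x,\nu)=f(x,\nu)\nu$. This gives $e\cdot p\le f(0,\nu)\,e\cdot\nu$. Therefore
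$$
G(0,p)\le N(p)=e\cdot p\le f(0,\nu)N(\nu)=f(0,\nu)G(0,\nu)=1 .\qquad∎
$$

*Proof of Lemma 6 for uniform densities in the plane.* Let $K=\Omega\cap(-\Omega)$, and for $p\neq 0$ put
$$
N(p)=\frac{|p|}{\rho(0)\,\sigma(K\cap p^\perp)}.
$$
This is a constant multiple of the gauge of $K$, evaluated at $p$ rotated by a right angle. So it is a norm. Since $K\subset\Omega$, we have $N\ge G(0,\cdot)$. For optimal $\nu$, (6) says that $0$ bisects the chord $\Omega\cap\nu^\perp$. That chord then lies in $K$, which gives equality. ∎

This completes the proof of [MM, Theorem 4.7]. Only the extension to log-concave densities uses outside results, namely the following two.

- **Prékopa [P].** Integrating a log-concave function over some of its variables gives a log-concave function of the others.
- **Ball [B]** (see [BGVV, §2.5] for functions that are not even). If $g$ is log-concave, integrable and positive near $0$, then $\xi\mapsto\big(\int_0^\infty g(s\xi)\,ds\big)^{-1}$ is subadditive.

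The norm below is a log-concave analogue of the gauge of the convex intersection body of Meyer and Reisner [MR].

*Proof of Lemma 6 in general.* For $a\in\mathbb R^n$ and $p\ne0$ put
$$
F_a(p)=\frac1{|p|}\int_{p^\perp}e^{a\cdot z}\rho(z)\,d\sigma(z),\qquad N(p)=\sup_a\frac1{F_a(p)},\qquad N(0)=0.
$$
Then $N$ is even and positively homogeneous, and $N\ge1/F_0=G(0,\cdot)$. The inequality $e^s\ge1+s$ and (6) give $F_a(\nu)\ge F_0(\nu)$ for optimal $\nu$, so equality holds there. The same inequality, applied on a ball about $0$ on which $\rho$ is bounded below by a positive constant, shows that $N$ is finite.

It remains to show that $F_a(p+q)\ge1/(N(p)+N(q))$ for all $a$ and all linearly independent $p,q$. Let $b=a+\lambda(p+q)$, with $\lambda\in\mathbb R$ to be chosen. Let $g_\lambda$ be the density of the image of $e^{b\cdot z}\rho(z)\,dz$ under $z\mapsto(q\cdot z,\,-p\cdot z)$, defined by integration over the fibres. It has bounded support, is positive near $0$, and is log-concave by Prékopa's theorem. Moreover $g_\lambda(s,t)=e^{\lambda(s-t)}g_0(s,t)$. By Fubini's theorem,
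$$
F_b(p)=\int_{\mathbb R} g_\lambda(s,0)\,ds,\qquad F_b(q)=\int_{\mathbb R} g_\lambda(0,s)\,ds,\qquad F_a(p+q)=\int_{\mathbb R} g_\lambda(s,s)\,ds .
$$

As $\lambda$ runs from $-\infty$ to $\infty$, the proportion of the first integral that comes from $s>0$ moves continuously from $0$ to $1$. The corresponding proportion of the second integral moves from $1$ to $0$. Choose $\lambda$ so that both equal some $\alpha\in(0,1)$. Ball's theorem, applied to $(1,1)=(1,0)+(0,1)$, gives
$$
\int_0^\infty g_\lambda(s,s)\,ds\ge\Big(\frac1{\alpha F_b(p)}+\frac1{\alpha F_b(q)}\Big)^{-1}\ge\frac{\alpha}{N(p)+N(q)}.
$$
Applied to the opposite vectors, it gives the same bound for the integral over $s<0$, with $1-\alpha$ in place of $\alpha$. Adding the two bounds finishes the proof. ∎
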